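\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,lmodern,geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{op}{Open problem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\mrm}{\mathrm}
\newcommand{\T}{\mathrm{Tr}}
\newcommand{\lnat}{\mathcal{L}_\mathbb{N}}
\newcommand{\lt}{\mathcal{L}_{\T}}
\newcommand{\ltwo}{\mathcal{L}_2}
\newcommand{\vphi}{\varphi}
\newcommand{\corn}[1]{\ulcorner #1\urcorner}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\pat}{\mrm{PAT}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Th}{\mrm{Th}}
\newcommand{\Sent}{\mrm{Sent}}
\newcommand{\Tot}{\mrm{Tot}}
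\newcommand{\Max}{\mrm{Max}}
\newcommand{\mx}{^{\mrm{max}}}
\newcommand{\aca}{\mrm{ACA}_0}
\newcommand{\brfn}{\beta\text{-}\mrm{RFN}}
\newcommand{\orfn}{\omega\text{-}\mrm{RFN}}
\newcommand{\kpr}{\mrm{KP}\Pi_\omega}
\newcommand{\pca}[1]{\Pi^1_{#1}\text{-}\mrm{CA}_0}

\title{Axiomatic theories of maximal supervaluational truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The known axiomatizations of Kripke's supervaluational theory of truth are at most as strong as $\mrm{ID}_1$, and the one with an internally complete truth predicate, Dopico and Hayashi's VFM, is predicative. In this paper, we add to these theories a first-order schema which holds in Kripke's \emph{maximal} fixed points. It says that every self-supporting class of sentences which is consistent with the truths consists of truths. For each of the schemes VB, VC and MC, we show that the second-order consequences of the resulting theory are exactly those of full $\beta$-model reflection. All three theories are therefore as strong as Kripke--Platek set theory with $\Pi_n$-reflection for every $n$. In particular, completeness is compatible with strength far beyond $\Gamma_0$, which answers a question of Dopico and Hayashi. Supervaluation is essential: the corresponding maximal version of KF is only as strong as $\mrm{ID}_1$. Finally, we show that the existence of maximal supervaluational fixed points, and that of largest intrinsic ones, are both equivalent to $\Pi^1_2$-comprehension.
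\end{abstract}

\section{Introduction}

Kripke's construction \cite{kripke_1975} associates with a monotone evaluation scheme a whole family of interpretations of the truth predicate, the fixed points of the scheme. At one end of this family lies the minimal fixed point, where a sentence has a truth value only if it must. At the other end lie the maximal fixed points, where no further sentence can be given one. The Liar is undecided throughout. The truth-teller is undecided in the minimal fixed point, but decided in every maximal one.

How much mathematics follows from this conception of truth is measured by axiomatizing it. For the Strong Kleene scheme one obtains the predicative theory KF \cite{feferman_1991}. For the supervaluational scheme VC one obtains Cantini's VF \cite{cantini_1990}, which is as strong as the theory $\mrm{ID}_1$ of one inductive definition. Dopico and Hayashi \cite{dopico_hayashi} treated the schemes VB and MC. Their theory $\mrm{VF}^-$ for VB is again as strong as $\mrm{ID}_1$. Their theory VFM for MC, according to which it is true that every sentence or its negation is true, drops to the level of KF. They took this as evidence that completeness is an obstacle to strength, and asked whether any natural theory of truth with a completeness axiom has ordinal above $\vphi_{\varepsilon_0}0$, or even above $\Gamma_0$ \cite[Open problem 1]{dopico_hayashi}.

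With or without completeness, $\mrm{ID}_1$ has so far been, to our knowledge, the ceiling for axiomatizations of Kripke's construction over arithmetic. It is also the strength of Burgess's theory of the minimal Strong Kleene fixed point \cite{burgess_2014}, and it bounds the cyclic disquotational theory of Brocci and Leigh \cite{brocci_leigh}. Stronger theories of truth draw on other resources. Hayashi \cite{hayashi_2024} reaches Feferman's $\mrm{T}_0$ with extended theories of Frege structure over an applicative base. Schindler \cite{schindler_2015} reaches parameter-free second-order arithmetic by postulating disquotation for translations of second-order formulae.

In this paper, we keep the language of arithmetic with one truth predicate, and we axiomatize \emph{maximality}. We introduce a schema $\Max$, which says that a class of sentences is already true if it could consistently be declared true and would then support itself. It is an ordinary axiom schema, like induction or Burgess's minimality schema, and it holds in every maximal fixed point of each of the three schemes. Writing $\Sigma\mx$ for $\Sigma+\Max$, we prove the following.

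\begin{itemize}
\item Let set variables range over predicates without truth-value gaps. Then $(\mrm{VF}^-)\mx$, $\mrm{VF}\mx$ and $\mrm{VFM}\mx$ each prove exactly the same sentences of second-order arithmetic as the schema of $\beta$-model reflection.
\item Hence all three have the arithmetical theorems of Kripke--Platek set theory with full first-order reflection. This is far beyond $\mrm{ID}_1$, $\mrm{T}_0$ and the theory KPM of a recursively Mahlo universe. In the presence of maximality, completeness costs nothing.
\item The maximal version of KF corresponds to $\omega$-model reflection, and is only as strong as $\mrm{ID}_1$. So maximality separates VFM from KF.
\item For each of the three schemes, Kripke's theorems on the existence of maximal and of largest intrinsic fixed points are equivalent to $\pca2$.
\end{itemize}

Several ingredients have precedents. Our notion of support follows Stern's idea of taking classical consequences of Strong Kleene truths \cite{stern_2018,dopico_nicolai_stern}. The last result is a proof-theoretic counterpart of Burgess's calculations \cite{burgess_1986}, which showed that non-minimal supervaluational fixed points lead to the second level of the analytical hierarchy. And a connection between first-order closure conditions and reflection is familiar from Richter and Aczel's work on non-monotone induction \cite{richter_aczel}.

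\section{Preliminaries}

\subsection{Notational preliminaries}

Our conventions are those of \cite{dopico_hayashi}. The arithmetical language $\lnat$ has function symbols for the usual syntactic operations, $\lt$ is $\lnat\cup\{\T\}$, and $\pat$ is Peano Arithmetic with induction for $\lt$. The connectives $\ra$ and $\lra$ are abbreviations. We identify expressions with their codes, and write $\neg x$, $x\ra y$, etc.\ also for the operations on codes. $\Sent$ is the set of $\lt$-sentences. The code $\corn{\vphi(\dot x)}$ is obtained by putting the numeral of $x$ into $\vphi$. We abbreviate
\[
\Box\vphi(x_1,\dots,x_k):\equiv\T\corn{\vphi(\dot x_1,\dots,\dot x_k)},\qquad \Diamond\vphi:\equiv\neg\Box\neg\vphi.
\]

A \emph{class} is a formula with a distinguished variable, possibly with parameters. If $U$ is a class or a set, $\vphi[U]$ results from $\vphi$ by replacing each atom $\T(t)$ with $t\in U$. Terms, and in particular quoted sentences, are left unchanged. We call $U$ \emph{consistent} if $U\subseteq\Sent$ and no contradiction is derivable from $U$ in first-order logic.

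Fix a variable $v$. A \emph{predicate} is a formula $a$ with at most $v$ free, and $a(n)$ is its instance for the numeral of $n$. We put
\[
|a|_U:=\{n: a(n)\in U\},\qquad D_a(Y):=\{a(n):n\in Y\}\cup\{\neg a(n):n\notin Y\}.
\]
A predicate $a$ is \emph{total in $U$} if, for every $n$, $U$ contains $a(n)$ or $\neg a(n)$. We say that $U$ \emph{codes} $Y$ if $D_a(Y)\subseteq U$ for some predicate $a$. When $U$ is $\T$, we just write $|a|$ and $\Tot(a)$. Thus $n\in|a|$ is an atomic $\lt$-formula with free variables $n$ and $a$. A \emph{total set} is a class $|a|$ with $\Tot(a)$.

\subsection{Second-order arithmetic}

We refer to \cite{simpson_2009} for the language $\ltwo$ and its subsystems. $\aca^+$ is $\aca$ plus the existence of $\omega$-jumps, $X'$ is the Turing jump of $X$, and $(X)_i$ is the $i$-th section of $X$.

By an \emph{$\omega$-model} we mean a set $N$ whose sections satisfy $\aca$, which we take to be finitely axiomatized. The formula $\chi^N$, obtained by restricting the set quantifiers of $\chi$ to the sections of $N$, is arithmetical in $N$. An $\omega$-model $N$ is a \emph{$\beta$-model} if every tree in $N$ which has an infinite path has one in $N$. By the Kleene normal form theorem, $\Pi^1_1$ formulae are absolute for $\beta$-models.

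\begin{dfn}
The theory $\brfn$ is $\aca$ plus the universal closure of
\[
\chi(\vec X,\vec n)\ra\exists N\,(N\text{ is a $\beta$-model containing }\vec X\ \wedge\ \chi^N(\vec X,\vec n))
\]
for every $\ltwo$-formula $\chi$. The theory $\orfn$ is defined likewise with $\omega$-models.
\end{dfn}

By absoluteness, $\brfn$ includes $\pca1$, and hence $\aca^+$. We shall use Kondo's theorem in the following form \cite[\S VI.2]{simpson_2009}. For every $\Pi^1_1$ formula $\chi(X)$ there is a $\Pi^1_1$ formula $\hat\chi(X)$, with the same parameters, for which $\pca1$ proves: $\hat\chi$ implies $\chi$, and if $\chi$ has a solution then $\hat\chi$ has exactly one.

Let $\kpr$ be Kripke--Platek set theory with infinity, plus the schema saying that every true formula with parameters holds in a transitive set containing them. For its ordinal analysis, see \cite{rathjen_1994,arai_2020}. We write $S\equiv S'$ when $S$ and $S'$ have the same arithmetical theorems. The following known facts serve only to locate our results on the usual scale.

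\begin{fact}\label{fact:scale}
(i) $\orfn$ is equivalent to full bar induction \cite[\S VIII.5]{simpson_2009}, \cite{jaeger_strahm}, and so $\orfn\equiv\mrm{ID}_1$ (see \cite{bfps}). (ii) $\brfn\equiv\kpr$ (cf.\ \cite{rathjen_1994}).\footnote{We recall the reason for (ii). When sets are interpreted as well-founded trees \cite[\S VII.3]{simpson_2009}, a $\beta$-model becomes a transitive set. So $\brfn$ yields set-theoretic reflection, and with it collection and foundation. Conversely, $\kpr$ holds in its own $L$, and proves that every tree without a path has a rank function. Reflecting this statement along with $\aca$ and $\chi$ gives a transitive set whose reals satisfy $\chi$ and are correct about paths. In $L$ one can then take a countable elementary substructure.}
\end{fact}

\subsection{Supervaluational fixed points}

For $Y\subseteq\Sent$, let $\Th(Y)$ be the set of sentences true in the classical structure $(\nat,Y)$. For $e\in\{\mrm{vb},\mrm{vc},\mrm{mc}\}$, we call $Y$ \emph{$e$-admissible for $X$} if $X\subseteq Y\subseteq\Sent$ and, respectively:
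\begin{description}
\item[(vb)] there is no $x\in Y$ with $\neg x\in X$;
\item[(vc)] there is no $x\in Y$ with $\neg x\in Y$;
\item[(mc)] $Y$ is maximally consistent.
\end{description}
The \emph{Kripke jump} $\J_e(X)$ consists of the sentences that lie in $\Th(Y)$ for all $Y$ which are $e$-admissible for $X$. From now on $e$ is fixed, and mostly suppressed. Apart from checking the axioms specific to each scheme, we use only three properties of admissibility:\footnote{So nothing changes if, as in \cite{dopico_nicolai_stern}, an mc-admissible set is only required to contain exactly one of $x$ and $\neg x$ for each sentence $x$.}
\begin{description}
\item[(A1)] If $Y$ is admissible for $X$, then $Y$ is vb-admissible for $X$.
\item[(A2)] Every maximally consistent extension of $X$ is admissible for $X$.
\item[(A3)] If $Y$ is admissible for $X$, then it is admissible for every subset of $X$.
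\end{description}

\begin{dfn}
A set $X$ is \emph{sound} if it is consistent and $X\subseteq\J(X)$.
\end{dfn}

$\aca^+$ proves that $\Th(Y)$ exists, is consistent, is closed under logic and contains $\pat$. Since $\Th(Y)$ is the unique solution of an arithmetical condition, both $x\in\J(X)$ and `$X$ is sound' are $\Pi^1_1$ formulae.

\begin{lemma}[$\aca^+$]\label{lem:sound}
\begin{enumerate}
\item If $X$ is sound and $x\in\J(X)$, then $X\cup\{x\}$ is sound. This applies to every logical consequence $x$ of $X$.
\item A consistent union of sound sets is sound. In particular, the union of a chain of sound sets is sound.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A3), $\J$ is monotone. So only consistency in item 1 needs an argument. If $Y$ is a maximally consistent extension of $X$, then $X\cup\{x\}\subseteq\Th(Y)$ by (A2).
\end{proof}

Hence a maximal sound set is a fixed point of $\J$, and by Zorn's lemma every sound set is contained in one. The maximal sound sets are therefore exactly Kripke's \emph{maximal fixed points}, that is, the maximal elements among the consistent fixed points.

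\section{The maximal theories}

\subsection{Presentation}

We first isolate the common part of the three known theories. As usual, the axioms of $\pat$ are taken to be sentences and to include logical axioms, so that modus ponens is the only rule.

\begin{dfn}
The theory $\mrm V$ consists of $\pat$ and the universal closures of the following, where $s,t$ range over closed terms and $s^\circ$ is the value of $s$:
\begin{description}
\item[(T1)] $(\T(s=t)\lra s^\circ=t^\circ)\wedge(\T(s\neq t)\lra s^\circ\neq t^\circ)$
\item[(T2)] $\mrm{Ax}_{\pat}(x)\ra\T(x)$
\item[(T3)] $\Sent(\forall u\,x)\wedge\forall n\,\T(x(n/u))\ra\T(\forall u\,x)$
\item[(T4)] $\T(x)\lra\Box\T(x)$
\item[(T5)] $\Sent(x)\ra(\T(\neg x)\lra\Box\neg\T(x))$
\item[(T6)] $\T(x\ra y)\ra(\T(x)\ra\T(y))$
\item[(T7)] $\Box(\T(x)\ra\Sent(x))$
\end{description}
The theory $\mrm{VF}^-$ adds the schema T-Out, $\Box\vphi\ra\vphi$. The theory VF adds T-Out and $\Box\neg(\T(x)\wedge\T(\neg x))$. The theory VFM adds to V only the axiom of internal consistency and completeness,
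\[
\Sent(x)\ra\Box(\neg\T(x)\lra\T(\neg x)).
\]
We write $\Sigma_{\mrm{vb}}$, $\Sigma_{\mrm{vc}}$ and $\Sigma_{\mrm{mc}}$ for these three theories, in this order.
\end{dfn}

These are the theories of \cite{dopico_hayashi}, with redundancies rearranged.\footnote{The right-to-left direction of T4 is an instance of T-Out, both directions of T5 are provable in VF, and the axiom $\mrm{VF}^-7$ of \cite{dopico_hayashi} follows from T5 and closure under logic. Completeness is asserted of sentences only, as in the infinitary calculus of that paper.}

To state maximality in $\lt$, we need a first-order criterion for a class of sentences to support itself. Given a formula $\psi$ and a class $C$, let $\psi^C$ result from $\psi$ by replacing each positive occurrence of $\T(t)$ with $t\in C$, and each negative occurrence with $(\neg t)\notin C$. So $\psi^C$ says that $\psi$ is verified by the information that the members of $C$ are true and that the sentences whose negations are in $C$ are not. By (A1) and induction on $\psi$,
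\begin{equation}\label{eq:persist}
\text{if $Y$ is admissible for $C$ and $\psi^C(\vec y)$, then $\psi[Y](\vec y)$.}
\end{equation}

\begin{dfn}
The schema $\Max$ consists of the universal closures of
\[
C\text{ is consistent}\ \wedge\ \forall x\in B\ \exists\vec y\,\bigl(\psi^C(\vec y)\wedge\T(\corn{\psi(\dot{\vec y})}\ra x)\bigr)\ \ra\ B\subseteq\T,
\]
where $B$ is any class of $\lt$, $C$ is $\T\cup B$, and $\psi(\vec y)$ is any $\lt$-formula. For $\Sigma\supseteq\mrm V$, we put $\Sigma\mx:=\Sigma+\Max$.
\end{dfn}

In words: suppose that $B$ can consistently be added to the truths, and that each member of $B$ truly follows from something that would thereby be verified. Then the members of $B$ are true. The simplest case is a single truth-teller, which by $\Max$ is true unless its negation is.

The next notion lets us verify the axioms once, for both soundness and the upper bound.

\begin{dfn}
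An $\lt$-sentence $\vphi$ is \emph{$e$-safe} if one of the following holds:
\begin{itemize}
\item[(a)] $\brfn$ proves that $\vphi[X]$ holds for every sound $X$;
\item[(b)] $\vphi$ is the universal closure of a formula $H\ra\T(t)$, and $\brfn$ proves that, whenever $X$ is sound and $H[X]$ holds, $t$ belongs to some sound extension of $X$.
\end{itemize}
\end{dfn}

\begin{prop}\label{prop:safe}
$\Sigma_e\mx$ is axiomatized by $e$-safe sentences. Consequently, $(\nat,X)\vDash\Sigma_e\mx$ for every maximal fixed point $X$ of $\J_e$.
\end{prop}

\begin{proof}
We split biconditionals into their two directions, and let $X$ be sound.

The axioms of $\pat$ are of kind (a). So are the left-to-right directions of T1, because $X\subseteq\Th(Y)$ for some $Y$. If $e$ is vb or vc, then $X$ is admissible for itself, so $X\subseteq\Th(X)$ and T-Out is of kind (a).

The other axioms of $\Sigma_e$ can be written as $H\ra\T(t)$. By Lemma \ref{lem:sound}, it suffices to see that $H[X]$ implies $t\in\J(X)$. This is immediate from the definition of $\J_e$, except for the right-to-left directions of T4 and T5. If $\corn{\T(\dot x)}\in X$, then by (A2) every maximally consistent extension of $X$ contains $x$, so $x$ is a logical consequence of $X$. Likewise, if $x$ is a sentence and $\corn{\neg\T(\dot x)}\in X$, then no such extension contains $x$, so $\neg x$ is a logical consequence of $X$.

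For $\Max$, let $H$ be its antecedent together with $x\in B$, and let $t$ be $x$. Assuming $H[X]$, we show that $C:=X\cup B[X]$ is sound. It is consistent by assumption. Let $Y$ be admissible for $C$. Then $X\subseteq\Th(Y)$ by (A3). For each $z\in B[X]$ there are $\vec y$ such that $\psi^C(\vec y)$ holds and $X$ contains $\corn{\psi(\dot{\vec y})}\ra z$. By \eqref{eq:persist}, $\corn{\psi(\dot{\vec y})}\in\Th(Y)$. Hence $z\in\Th(Y)$.

Finally, the theorems of $\brfn$ are true, so safe sentences hold in every maximal sound set.
\end{proof}

\subsection{The main theorem}

For an $\ltwo$-formula $\chi$, let $\chi^*$ be the $\lt$-formula in which set variables range over total predicates $a$, and membership is read as $t\in|a|$. This translation leaves arithmetical sentences unchanged. Correspondingly, every model of V has an $\ltwo$-structure of total sets, with the same first-order part.

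\begin{thm}\label{thm:main}
Let $\Sigma$ be any of $\mrm{VF}^-$, $\mrm{VF}$ and $\mrm{VFM}$. A countable $\ltwo$-structure is a model of $\brfn$ iff it is the structure of total sets of some model of $\Sigma\mx$. Hence, for every $\ltwo$-sentence $\chi$,
\[
\Sigma\mx\vdash\chi^*\quad\Longleftrightarrow\quad\brfn\vdash\chi.
\]
\end{thm}

By Fact \ref{fact:scale}, this gives:

\begin{corollary}
$\mrm{VFM}\mx\equiv\mrm{VF}\mx\equiv(\mrm{VF}^-)\mx\equiv\kpr$.
\end{corollary}

The two directions of Theorem \ref{thm:main} occupy the next two sections.

\section{Proof-theoretic analysis: lower bound}\label{sec:lower}

The lower bound needs neither T-Out nor completeness.

\begin{thm}\label{thm:lower}
If $\brfn\vdash\chi$, then $\mrm V\mx\vdash\chi^*$.
\end{thm}

Throughout this section we reason in $\mrm V\mx$, and `true' means `in $\T$'. A sentence $x$ is \emph{possible} if $\neg\T(\neg x)$.

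\subsection{Total and flexible predicates}

The first lemma is standard, and does not use $\Max$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $\T$ is a consistent class of sentences, closed under derivability in $\pat$. Moreover, $\Diamond\exists x\vphi$ implies $\exists x\Diamond\vphi$.
\item If $A(\vec n,\vec X)$ is arithmetical and $\vec a$ are total, then $A(\vec n,|\vec a|)\lra\Box A(\vec n,|\vec a|)$.
\item Every class arithmetical in total sets is a total set. So the total sets satisfy $\aca$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1, closure follows from T2 and T6 by induction on derivations. By T1, $0=1$ is not true. If $\T(x)$, then $\Box\Sent(x)$ by T4 and T7. So $x$ is a sentence, since otherwise $\pat$ would refute this. The last claim is the contrapositive of T3.

For item 2, the left-to-right direction is proved by induction on $A$ in negation normal form. Arithmetical literals are handled by T1, literals $t\in|a|$ by T4, and literals $t\notin|a|$ by totality and T5. Universal quantifiers are handled by T3, and the other steps by item 1. The converse follows by applying this to $\neg A$.

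For item 3, apply item 2 to $A$ and $\neg A$. The predicate $A(v,\vec n,|\vec a|)$, with numerals for $\vec n$ and $\vec a$, is total and has the required extension.
\end{proof}

Applied to one sentence, $\Max$ yields a principle resembling L\"ob's; compare the principles for stable truth in \cite[Ch.~XIII]{cantini_1996}. For a sentence $\rho$, we write $\mrm T\rho$ for the sentence $\corn{\T(\dot\rho)}$.

\begin{lemma}\label{lem:loeb}
Let $\rho$ be a sentence.
\begin{enumerate}
\item If $\mrm T\rho\ra\rho$ is true and $\rho$ is possible, then $\rho$ is true.
\item If $\neg\mrm T\rho\ra\neg\rho$ is true and $\neg\rho$ is possible, then $\neg\rho$ is true.
\end{enumerate}
\end{lemma}

\begin{proof}
A possible sentence is consistent with $\T$. Apply $\Max$ to $B=\{\rho\}$ with $\psi(y):\equiv\T(y)$, and to $B=\{\neg\rho\}$ with $\psi(y):\equiv\neg\T(y)$.
\end{proof}

Next we construct a predicate which can take any finite pattern of values, even on the assumption of a given possible sentence. It is an analogue of Kripke's flexible predicates \cite{kripke_1962}. Write $\vphi^{(1)}$ for $\vphi$ and $\vphi^{(0)}$ for $\neg\vphi$.

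\begin{lemma}[Flexibility]\label{lem:flex}
There is an $\lt$-formula $F(u,v)$ such that, for every possible sentence $\theta$ and every binary string $s$ of any length $k$, the sentence
\[
\theta\wedge\bigwedge_{n<k}F(\bar\theta,\bar n)^{(s(n))}
\]
is possible.
\end{lemma}

\begin{proof}
The diagonal lemma gives a primitive recursive function $r$ such that, for every sentence $\theta$, the sentence $\rho=r(\theta)$ satisfies
\[
\pat\vdash\rho\lra(\theta\lra\neg\mrm T\rho).
\]
Thus $\rho$ behaves as a Liar if $\theta$ holds, and as a truth-teller otherwise. We claim that, if $\theta$ is possible, then so are $\theta\wedge\mrm T\rho$ and $\theta\wedge\neg\mrm T\rho$.

Suppose that $\theta\ra\neg\mrm T\rho$ is true. By propositional logic, so are $\mrm T\rho\ra\rho$ and $\theta\ra\rho$. The latter makes $\rho$ possible, so $\rho$ is true by Lemma \ref{lem:loeb}. By T4, $\mrm T\rho$ is true, and hence so is $\neg\theta$, a contradiction.

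Suppose instead that $\theta\ra\mrm T\rho$ is true. Then so are $\neg\mrm T\rho\ra\neg\rho$ and $\theta\ra\neg\rho$. By Lemma \ref{lem:loeb}, $\neg\rho$ is true. By T5, $\neg\mrm T\rho$ is true, and again so is $\neg\theta$. This proves the claim.

Now define $\theta_{\langle\rangle}:=\theta$ and $\theta_{s^\frown i}:=\theta_s\wedge(\mrm Tr(\theta_s))^{(i)}$, where $\mrm Tr(\theta_s)$ stands for $\mrm T\rho$ with $\rho=r(\theta_s)$. By the claim and induction, every $\theta_s$ is possible if $\theta$ is. Let $F(\theta,n)$ say that there is a binary string $t$ of length $n+1$ such that
\[
t(n)=1\ \wedge\ \forall j\leq n\,\bigl(t(j)=1\lra\T(r(\theta_{t\restriction j}))\bigr).
\]
This is a single $\lt$-formula, since $(\theta,t)\mapsto r(\theta_t)$ is primitive recursive. At most one string of length $n+1$ satisfies the second conjunct. For $n<k$, $\pat$ derives from $\theta_s$ that $s\restriction(n+1)$ does. So $\pat$ derives from $\theta_s$ the sentence in the statement, which is therefore possible.
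\end{proof}

\subsection{Reflection to total sets of truths}

We come to the main step: whatever holds of the class of all truths holds of some total set of truths.

\begin{lemma}[Reflection]\label{lem:refl}
For every $\lt$-formula $\vphi(m)$,
\[
\vphi(m)\ra\exists a\,\bigl(\Tot(a)\wedge|a|\subseteq\T\wedge\vphi[\,|a|\,](m)\bigr).
\]
By pairing, the same holds with several parameters.
\end{lemma}

\begin{proof}
Let
\[
G(a,m):\equiv\vphi[\,|a|\,](m)\wedge\forall x\,(x\in|a|\ra\T(x)).
\]
We use a predicate which is a truth-teller if its extension is as required, and flexible otherwise. By the diagonal lemma, there is a formula $\tau(v,m)$ such that, for $a:=\corn{\tau(v,\dot m)}$ and $\theta:=\corn{\neg G(\dot a,\dot m)}$, $\pat$ proves
\begin{equation}\label{eq:tau}
\tau(v,m)\lra\bigl(G(a,m)\wedge v\in|a|\bigr)\vee\bigl(\neg G(a,m)\wedge F(\theta,v)\bigr).
\end{equation}
Assume $\vphi(m)$. We first show that $\Box G(a,m)$.

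Suppose not, so that $\theta$ is possible. By \eqref{eq:tau} and Lemma \ref{lem:flex},
\begin{equation}\label{eq:free}
\textstyle\bigwedge_{n<k}a(n)^{(s(n))}\text{ is possible, for every $k$ and every binary string $s$ of length $k$.}
\end{equation}
Let $B:=D_a(\T)$ and $C:=\T\cup B$. In other words, we try to make $\T$ itself the extension of $a$. A derivation uses only the members of $B$ with $n$ below some $k$. By induction, the characteristic function of $\T$ below $k$ is coded by a string. So $C$ is consistent by \eqref{eq:free}. It follows that, for every $n$,
\begin{equation}\label{eq:both}
a(n)\in C\ \lra\ \T(n)\qquad\text{and}\qquad(\neg a(n))\notin C\ \lra\ \T(n).
\end{equation}
Thus, in passing from a formula $\psi$ to $\psi^C$, each atom $t\in|a|$ becomes equivalent to $\T(t)$, whatever its polarity. In particular, $G^C(a,m)$ is equivalent to
\[
\vphi(m)\wedge\forall x\,(\T(x)\ra x\in C),
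\]
which holds. Now put
\[
\psi(a,m,n,i):\equiv G(a,m)\wedge(i=1\lra n\in|a|).
\]
A member of $B$ has the form $a(n)^{(i)}$, where $i=1$ iff $\T(n)$. For these values, $\psi^C(a,m,n,i)$ holds by \eqref{eq:both}. By \eqref{eq:tau}, the implication $\corn{\psi(\dot a,\dot m,\dot n,\dot{\imath})}\ra a(n)^{(i)}$ is provable in $\pat$, and hence true. So $\Max$ gives $B\subseteq\T$. But then one of $a(0)$ and $\neg a(0)$ is true, although by \eqref{eq:free} both are possible. This contradiction shows that $\Box G(a,m)$.

By \eqref{eq:tau}, $a(n)\lra\mrm Ta(n)$ is now true for every $n$. So $a$ is total, by Lemma \ref{lem:loeb}(1). The first conjunct of $G$ and Lemma \ref{lem:basic}(2) yield $\vphi[\,|a|\,](m)$. Finally, let $x\in|a|$. Then $\Box(x\in|a|)$, so $\Box\T(x)$ by the second conjunct of $G$, and $\T(x)$ by T4.
\end{proof}

In applying the lemma we use the following consequence of the consistency of $\T$:
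\begin{equation}\label{eq:abs}
\text{if $U\subseteq\T$ and $d$ is total in $U$, then $d$ is total and $|d|_U=|d|$.}
\end{equation}

\begin{corollary}\label{cor:path}
If a total set is a tree, and some class is an infinite path through it, then some total set is such a path.
\end{corollary}

\begin{proof}
Let $|d|$ be the tree, with $d$ total, and let $B$ be the path. Lemma \ref{lem:refl} gives a total set $U\subseteq\T$ such that $d$ is total in $U$ and $B[U]$ is a path through $|d|_U$. By \eqref{eq:abs}, $|d|_U=|d|$. Since $B[U]$ is arithmetical in $U$, it is a total set.
\end{proof}

\subsection{From total sets to $\beta$-models}

It remains to show that the well-foundedness of a tree is witnessed by a single truth. Let $\mrm{Path}(Y,S)$ be the arithmetical formula saying that $Y$ is the graph of a function all of whose finite initial segments lie in $S$. Put
\[
\pi(d):\equiv\exists c\,\mrm{Path}(|c|,|d|).
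\]
Here $c$ is \emph{not} required to be total.

\begin{lemma}\label{lem:wf}
Let $d$ be total and let $|d|$ be a tree. Then $\Box\neg\pi(d)$ iff no total set is a path through $|d|$.
\end{lemma}

\begin{proof}
If $c$ is total and $\mrm{Path}(|c|,|d|)$, then $\Box\mrm{Path}(|c|,|d|)$ by Lemma \ref{lem:basic}(2). Hence $\Box\pi(d)$, and so $\neg\Box\neg\pi(d)$.

Conversely, assume $\Diamond\pi(d)$. By Lemma \ref{lem:basic}(1), there is $c$ with $\Diamond\mrm{Path}(|c|,|d|)$. Call a finite sequence $s$ \emph{viable} if
\[
\Diamond\bigl(\mrm{Path}(|c|,|d|)\wedge s\text{ is an initial segment of the function with graph }|c|\bigr).
\]
The empty sequence is viable. By Lemma \ref{lem:basic}(1), every viable $s$ has a viable extension $s^\frown n$. A viable $s$ satisfies $\Diamond(s\in|d|)$, so $s\in|d|$ by Lemma \ref{lem:basic}(2). Always choosing the least $n$, and using induction for $\lt$, we define a class which is a path through $|d|$. Corollary \ref{cor:path} gives a total one.
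\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Lemma \ref{lem:basic}(3), only the reflection schema needs to be verified. Suppose that $\vec b$ are total and $\chi^*(\vec b,\vec n)$ holds. Let $\vphi$ be the conjunction of:
\begin{itemize}
\item $\Tot(\vec b)$ and $\chi^*(\vec b,\vec n)$;
\item the translations of the finitely many axioms of $\aca$;
\item for every total $d$, if $|d|$ is a tree with no total path, then $\T\corn{\neg\pi(\dot d)}$.
\end{itemize}
By Lemmata \ref{lem:basic} and \ref{lem:wf}, $\vphi$ holds. So there is a total set $U\subseteq\T$ with $\vphi[U]$.

Let $(N)_c:=|c|_U$ if $c$ is total in $U$, and $(N)_c:=\varnothing$ otherwise. Then $N$ is arithmetical in $U$, and so it is a total set. By the second item, $\varnothing$ is itself the extension of a predicate total in $U$. Hence the sections of $N$ are exactly the sets $|c|_U$ with $c$ total in $U$. By $\vphi[U]$ and \eqref{eq:abs}, $N$ is an $\omega$-model which contains $|\vec b|$ and satisfies $\chi(|\vec b|,\vec n)$.

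Let $d$ be total in $U$, and suppose that $|d|_U=|d|$ is a tree with no path in $N$. By the third item, $\corn{\neg\pi(\dot d)}\in U\subseteq\T$. By Lemma \ref{lem:wf}, $|d|$ has no total path at all. So $N$ is a $\beta$-model in the sense of the total sets.
\end{proof}

\section{Proof-theoretic analysis: upper bound}\label{sec:upper}

We prove more than Theorem \ref{thm:main} requires.

\begin{thm}\label{thm:upper}
Every countable model of $\brfn$ is the structure of total sets of some model of all the $e$-safe sentences.
\end{thm}

In particular, a more generous first-order criterion of support would add no second-order consequences, as long as $\brfn$ can verify that the criterion is correct. The proof has three steps.
\begin{enumerate}
\item We show how to code solutions of a $\Pi^1_1$ condition into sound sets (Lemma \ref{lem:coding}).
\item We isolate the \emph{tame} sound sets, which leave room for coding any further set (Lemma \ref{lem:tame}).
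\item We force with tame sets. Reflection shows that whatever is forced already holds of some sound set in the ground model (Lemma \ref{lem:realize}).
\end{enumerate}

\subsection{Coding sets into sound sets}

For a set $Y$, let $Y+1$ be the result of adding $1$ to $Y$, read as an infinite binary numeral:
\[
n\in Y+1\ :\lra\ (n\in Y\lra\exists i<n\ i\notin Y).
\]
On the first $k$ digits this is addition of $1$ modulo $2^k$. Hence a closed subset of Cantor space which contains $Y,Y+1,Y+2,\dots$ contains every set.

\begin{lemma}[Coding]\label{lem:coding}
Let $A(Y,W,Z,\vec n)$ be arithmetical. There is a primitive recursive function assigning a predicate $a$ to each $b,\vec n$, for which $\aca^+$ proves the following. Suppose that $p$ is sound and $D_b(Z)\subseteq p$. Call $Y$ \emph{good} if $\forall W A(Y,W,Z,\vec n)$, and let
\[
K:=\{Y: p\cup D_a(Y)\text{ is consistent}\}.
\]
\begin{enumerate}
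\item If $Y\in K$ is good, then $p\cup D_a(Y)$ is sound.
\item If $Y\in K$ is not good, then $Y+1\in K$.
\item Either $K$ contains a good set recursive in $p'$, or $K$ contains every set.
\end{enumerate}
\end{lemma}

\begin{proof}
By the diagonal lemma, take a predicate $c=\corn{\sigma(v)}$ with $\pat\vdash\sigma(v)\lra v\in|c|+1$. Then take $\tau(v,b,\vec n)$ such that, for $a:=\corn{\tau(v,\dot b,\dot{\vec n})}$, $\pat$ proves
\[
\tau(v,b,\vec n)\lra\bigl(A(|a|,|c|,|b|,\vec n)\wedge v\in|a|\bigr)\vee\bigl(\neg A(|a|,|c|,|b|,\vec n)\wedge v\in|a|+1\bigr).
\]
Let $U$ be admissible for $p$, and put $Y:=|a|_U$ and $W:=|c|_U$. By (A1), $|b|_U=Z$. Since $p$ is sound,
\begin{equation}\label{eq:step}
\Th(U)\supseteq
\begin{cases}
p\cup D_a(Y)\cup D_c(W+1)&\text{if }A(Y,W,Z,\vec n),\\
p\cup D_a(Y+1)\cup D_c(W+1)&\text{otherwise.}
\end{cases}
\end{equation}

For item 1, any $U$ admissible for $p\cup D_a(Y)$ is admissible for $p$ and has $|a|_U=Y$. As $Y$ is good, the first case of \eqref{eq:step} applies.

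For item 2, suppose that $Y\in K$ and $Y+1\notin K$. Let $L$ consist of the sets $W$ for which $p\cup D_a(Y)\cup D_c(W)$ is consistent. Then $L$ is closed, and it is nonempty by Lindenbaum's lemma. Given $W\in L$, apply \eqref{eq:step} to a maximally consistent extension $U$ of $p\cup D_a(Y)\cup D_c(W)$. Since $\Th(U)$ is consistent and $Y+1\notin K$, we are in the first case. So $A(Y,W,Z,\vec n)$ holds and $W+1\in L$. Therefore $L$ contains every set, and $Y$ is good.

For item 3, $K$ is closed. It has a member $Y_0$ recursive in $p'$, obtained by choosing the digits successively so as to preserve consistency. All the sets $Y_0+k$ are recursive in $p'$. If all of them lie in $K$, then $K$ contains every set. Otherwise, there is $k$ with $Y_0+k\in K$ and $Y_0+k+1\notin K$, and $Y_0+k$ is good by item 2.
\end{proof}

Fix a $\Pi^1_1$ formula $P$ such that $\exists U\,P(i,X,U,Z)$ is universal for $\Sigma^1_2$ formulae. That is, provably in $\aca$, each $\Sigma^1_2$ condition on $X,Z$ with number parameters is equivalent to $\exists U\,P(i,X,U,Z)$ for some $i$.

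\begin{dfn}
A sound set $p$ is \emph{tame} if, for some $i$ and some $Z$ coded by $p$, the set $p$ is the only $X$ with $\exists U\,P(i,X,U,Z)$.
\end{dfn}

\begin{lemma}[$\pca1$]\label{lem:tame}
\begin{enumerate}
\item There is a tame set.
\item Let $E(X)$ be arithmetical, with number parameters only. If a tame set has a sound extension satisfying $E$, then it has a tame extension satisfying $E$.
\item For every tame $p$ and every set $S$, some tame $q\supseteq p$ codes a set which has $S$ as a section.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1, take $\{\bar n=\bar n:n\in\nat\}$. For the other items, let $i$ and $Z$ witness that $p$ is tame.

For item 2, consider the following $\Pi^1_1$ condition on triples $(X,X_0,U)$:
\[
P(i,X_0,U,Z)\ \wedge\ X_0\subseteq X\ \wedge\ X\text{ is sound}\ \wedge\ E(X).
\]
It has a solution by assumption. By Kondo's theorem, some solution is the unique one of a $\Pi^1_1$ condition whose only set parameter is $Z$. Its first component $X$ is then the unique solution of a $\Sigma^1_2$ condition in $Z$. As $X$ extends $p$, it codes $Z$. So $X$ is tame.

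For item 3, apply Lemma \ref{lem:coding} to the $\Pi^1_1$ condition
\[
P(i,(Y)_0,(Y)_1,Z)\ \wedge\ (Y)_2=((Y)_0)''.
\]
A good $Y$ has $(Y)_0=p$ and computes $p''$, so it is not recursive in $p'$. Hence $K$ contains every set. Choose a good $Y$ with $(Y)_3=S$. Then $q:=p\cup D_a(Y)$ is sound and codes $Y$. It is tame, because it is arithmetically definable from $Y$ and the number $a$.
\end{proof}

\subsection{Forcing with tame sets}

In this subsection we write $\lt$-formulae with $\neg$, $\vee$ and $\exists$ only. For each $\vphi$, we define an $\ltwo$-formula $p\Vdash\vphi$, where $p$ ranges over tame sets:
\begin{itemize}
\item $p\Vdash s=t$ iff $s=t$, and $p\Vdash\T(t)$ iff $t\in p$;
\item $p\Vdash\vphi\vee\psi$ iff $p\Vdash\vphi$ or $p\Vdash\psi$;
\item $p\Vdash\exists x\vphi(x)$ iff $p\Vdash\vphi(n)$ for some $n$;
\item $p\Vdash\neg\vphi$ iff there is no tame $q\supseteq p$ with $q\Vdash\vphi$.
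\end{itemize}
Forcing is preserved under tame extensions. A chain $p_0\subseteq p_1\subseteq\cdots$ of tame sets is \emph{$\vphi$-generic} if, for every subformula $\psi$ of $\vphi$ and all $\vec n$, some $p_k$ forces $\psi(\vec n)$ or $\neg\psi(\vec n)$. If $X$ is the union of such a chain, then for all these $\psi$ and $\vec n$,
\begin{equation}\label{eq:truth}
\psi[X](\vec n)\quad\text{iff}\quad p_k\Vdash\psi(\vec n)\text{ for some }k.
\end{equation}
This is proved by induction on $\psi$, and only negation needs comment. If some $p_k$ forces $\neg\psi(\vec n)$, then no member of the chain forces $\psi(\vec n)$, by preservation. The converse holds by genericity. The argument uses nothing about tameness, so it also applies to forcing relativized to an $\omega$-model.

\begin{lemma}[Realization]\label{lem:realize}
For each $\lt$-formula $\vphi$, $\brfn$ proves: if $p$ is tame and $p\Vdash\vphi(\vec n)$, then there is a sound $X\supseteq p$ with $\vphi[X](\vec n)$.
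\end{lemma}

\begin{proof}
Take a $\beta$-model $N$ containing $p$ in which $p$ is tame and forces $\vphi(\vec n)$. Relativized to $N$, tameness is arithmetical in $N$. So is forcing, for the finitely many subformulae of $\vphi$ and their negations.

Enumerate the instances of these subformulae, and put $p_0:=p$. Let $p_{k+1}$ be the first section of $N$ which, in the sense of $N$, is a tame extension of $p_k$ forcing the $k$-th instance or its negation. There is one by the clause for negation. This chain and its union $X$ exist by arithmetical comprehension, and $\vphi[X](\vec n)$ holds by \eqref{eq:truth}.

Each $p_k$ is sound in $N$. Since soundness is $\Pi^1_1$ and $N$ is a $\beta$-model, each $p_k$ is really sound. So $X$ is sound by Lemma \ref{lem:sound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\mathcal M$ be a countable model of $\brfn$, with first-order part $M$. Only countably many collections $\mathcal D$ of tame sets are definable in $\mathcal M$ with parameters. So, starting from Lemma \ref{lem:tame}(1), we can choose outside $\mathcal M$ a chain $p_0\subseteq p_1\subseteq\cdots$ of tame sets of $\mathcal M$ such that, for each such $\mathcal D$,
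\begin{equation}\label{eq:generic}
\text{if every $p_k$ has an extension in $\mathcal D$, then some $p_k$ belongs to $\mathcal D$.}
\end{equation}
Let $T\subseteq M$ be its union. The chain is $\vphi$-generic for every $\vphi$. By \eqref{eq:truth}, a statement that holds in $(M,T)$ is forced by all sufficiently late members of the chain. Lemma \ref{lem:realize} therefore gives:
\begin{equation}\label{eq:transfer}
\text{if $(M,T)\vDash\vphi(\vec n)$, then every $p_k$ has a sound extension $X$ in $\mathcal M$ with $\vphi[X](\vec n)$.}
\end{equation}

\emph{Safe sentences hold in $(M,T)$.} For a sentence of kind (a), apply \eqref{eq:transfer} to its negation. For kind (b), suppose that $H$ holds in $(M,T)$ of some parameters. By \eqref{eq:transfer} and safety, every $p_k$ has a sound extension containing $t$. By Lemma \ref{lem:tame}(2), it has a tame one. So $t\in T$ by \eqref{eq:generic}. In particular, $(M,T)\vDash\Sigma_e\mx$ by Proposition \ref{prop:safe}.

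\emph{Every total set belongs to $\mathcal M$.} Let $a$ be total in $T$. By \eqref{eq:transfer} and Lemma \ref{lem:tame}(2), every $p_k$ has a tame extension in which $a$ is total. By \eqref{eq:generic}, $a$ is total in some $p_k$. Since $T$ contains no sentence together with its negation, $|a|_T=|a|_{p_k}$, which is a set of $\mathcal M$.

\emph{Every set $S$ of $\mathcal M$ is total.} By Lemma \ref{lem:tame}(3) and \eqref{eq:generic}, $S$ is a section of a set coded by some $p_k$, and hence of a total set. Now apply Lemma \ref{lem:basic}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first claim follows from Theorem \ref{thm:lower}, Theorem \ref{thm:upper} and Proposition \ref{prop:safe}. The second follows from the first by the completeness theorem for countable models.
\end{proof}

\section{The maximal version of KF}

VFM and KF have the same strength, so it is natural to ask what maximality does for KF. Let $\xi(x,X)$ be the usual positive arithmetical formula saying that the sentence $x$ is made true by one Strong Kleene step from $X$ (see \cite[\S4.2]{dopico_hayashi}). Then KF can be axiomatized over $\pat$ by $\forall x(\T(x)\lra\xi(x,\T))$. Call $X$ \emph{sk-sound} if it contains no pair $x,\neg x$, and $\xi(x,X)$ holds for all $x\in X$. This notion is arithmetical, so maximality can be stated directly.

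\begin{dfn}
$\mrm{KF}\mx$ consists of KF, the axiom $\forall x\neg(\T(x)\wedge\T(\neg x))$, and the schema: if the class $C$ is sk-sound and $\T\subseteq C$, then $C\subseteq\T$.
\end{dfn}

\begin{thm}\label{thm:kf}
$\mrm{KF}\mx\equiv\orfn\equiv\mrm{ID}_1$.
\end{thm}

\begin{proof}
For the upper bound, we force over a countable model of $\orfn$, using all sk-sound sets in place of the tame ones. Since sk-soundness is arithmetical and preserved under unions of chains, an $\omega$-model suffices in Lemma \ref{lem:realize}. We obtain \eqref{eq:transfer} for sk-sound sets, and so the generic union satisfies the sentences of kinds (a) and (b), now defined with $\orfn$ and sk-soundness. The axioms of $\pat$, consistency and $\T(x)\ra\xi(x,\T)$ are of kind (a). Maximality is of kind (b). So is $\xi(x,\T)\ra\T(x)$, because $\{x:\xi(x,X)\}$ is an sk-sound extension of any sk-sound $X$.

For the lower bound, we reason in $\mrm{KF}\mx$. Given a fixed formula and a class $C$ without contradictory pairs, we can express that an instance of the formula is Strong Kleene true in the partial model determined by $C$; we then call it \emph{$C$-true}. We use three standard facts, each proved by induction on the formula (cf.\ \cite[Ch.~15]{halbach_2014}): an instance is in $\T$ iff it is $\T$-true; a $\T$-true instance holds classically; and the total sets are closed under arithmetical comprehension.

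We prove the statement of Lemma \ref{lem:refl}. Assume $\vphi(m)$, and let $G(a,m)$ be $\Tot(a)\wedge\vphi[\,|a|\,](m)\wedge\forall x(x\in|a|\ra\T(x))$. Using the function symbol for substitution, take a Liar sentence $\lambda$ of the form $\neg\T(l)$, where the term $l$ denotes $\lambda$, and a formula
\[
\tau(v,m):\equiv(G(a,m)\wedge v\in|a|)\vee(\neg G(a,m)\wedge\lambda),
\]
where $a$ is a term denoting $\corn{\tau(v,\dot m)}$. It suffices to show that $G(a,m)$ is $\T$-true.

Suppose not. Neither $\lambda$ nor $\neg\lambda$ is $\T$-true, so no $a(n)$ and no $\neg a(n)$ is $\T$-true. Hence $C_0:=\T\cup D_a(\T)$ has no contradictory pair. In $C_0$, the predicate $a$ is total with extension $\T$. So $G(a,m)$ is $C_0$-true, and therefore so is every member of $D_a(\T)$.

Let $C$ consist of $\T$ and all $C_0$-true closed instances of subformulae of $\tau$ and of their negations. Then $C_0\subseteq C$, and the Strong Kleene clauses give $\xi(x,C)$ for all $x\in C$. Since $\T$-truth implies $C_0$-truth, a contradictory pair in $C$ would either lie in $\T$ or consist of two $C_0$-true sentences. Both are impossible, so $C$ is sk-sound. By maximality $D_a(\T)\subseteq\T$, a contradiction.

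Finally, the proof of Theorem \ref{thm:lower}, with the third item of $\vphi$ omitted, shows that the total sets satisfy $\orfn$.
\end{proof}

\begin{remark}
Both kinds of theory prove Lemma \ref{lem:refl}. The difference lies in Lemma \ref{lem:wf}: supervaluational truth certifies well-foundedness by a single true sentence, and this turns $\omega$-models into $\beta$-models.
\end{remark}

\section{The existence of maximal and intrinsic fixed points}

The Coding Lemma also determines the strength of the semantic theory itself. Let $p$ be sound. A sound $X\supseteq p$ is \emph{intrinsic over $p$} if $X\cup q$ is consistent for every sound $q\supseteq p$. By Lemma \ref{lem:sound}, a largest such set is a fixed point. For $p=\varnothing$, it is Kripke's largest intrinsic fixed point.

\begin{thm}\label{thm:rm}
For each of the schemes $\mrm{vb}$, $\mrm{vc}$ and $\mrm{mc}$, the following are equivalent over $\aca^+$:
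\begin{enumerate}
\item $\Pi^1_2$-comprehension.
\item Every sound set is contained in a maximal sound set, i.e., in a maximal fixed point.
\item For every sound $p$, there is a largest set intrinsic over $p$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1\Rightarrow2)$. In $\pca2$, every set belongs to a coded $\omega$-model for which $\Sigma^1_2$ formulae are absolute \cite[Theorems VII.6.9 and VII.7.4]{simpson_2009}. Take such a model $N$ containing the sound set $p_0$. Let $p_{k+1}$ be the first section of $N$ which is a sound extension of $p_k$ containing $k$, if there is one, and let $p_{k+1}:=p_k$ otherwise. The union $X$ is sound. If $k$ lies in a sound extension of $X$, then by absoluteness it lies in a sound extension of $p_k$ in $N$. So $k\in X$.

$(1\Rightarrow3)$. The set $R$ of sentences lying in some sound extension of $p$ exists by $\Sigma^1_2$-comprehension. By Lemma \ref{lem:sound}(1), a sound $X\supseteq p$ is intrinsic iff no finite conjunction of its members has its negation in $R$. So the union $I$ of all intrinsic sets is $\Sigma^1_2$ in $R$ and $p$, and it exists. The set $p$ is intrinsic. By Lemma \ref{lem:sound}(2), applied twice, the union of two intrinsic sets is intrinsic. By $\Sigma^1_2$-induction, every finite subset of $I$ is contained in an intrinsic set. Hence $I\cup q$ is consistent for every sound $q\supseteq p$, and $I$ is sound and intrinsic.

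$(2\Rightarrow1)$. Consider a formula $\exists Y\forall W A(Y,W,Z,n)$ with $A$ arithmetical. Let $b=\corn{\delta(v)}$ be a truth-teller predicate, so that $\pat\vdash\delta(v)\lra v\in|b|$, and let $p:=D_b(Z)$. We have $p\subseteq\Th(U)$ whenever $|b|_U=Z$, so $p$ is sound. Let $a_n$ be the predicate assigned to $b,n$ by Lemma \ref{lem:coding}, and let $X\supseteq p$ be a maximal sound set. We claim that
\begin{equation}\label{eq:sigma}
\exists Y\forall W A(Y,W,Z,n)\quad\text{iff}\quad a_n\text{ is total in }X.
\end{equation}
Apply Lemma \ref{lem:coding} to $X$. If there is a good set, then $K$ contains a good set $Y$ by item 3. By item 1 and maximality, $D_{a_n}(Y)\subseteq X$. Conversely, if $a_n$ is total in $X$, then $K$ has exactly one member $Y$. Since $Y+1\neq Y$, it is good by item 2. The right-hand side of \eqref{eq:sigma} is arithmetical, so $\Sigma^1_2$-comprehension follows, and with it $\Pi^1_2$-comprehension.

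$(3\Rightarrow1)$. Let $p$ and $a_n$ be as before, and let $X$ be the largest set intrinsic over $p$. We show that \eqref{eq:sigma} still holds if, for each $n$, there is at most one good set. The right-to-left direction used only the soundness of $X$. If $Y$ is the unique good set, then by Lemma \ref{lem:coding}, $q\cup D_{a_n}(Y)$ is sound for every sound $q\supseteq p$. So $p\cup D_{a_n}(Y)$ is intrinsic, and it is contained in $X$.

Applying this to conditions $Y=\varnothing\wedge\chi(n,Z)$, with $\chi$ a $\Pi^1_1$ formula, we obtain $\pca1$. Kondo's theorem is then available, and it puts every $\Sigma^1_2$ formula into a form with at most one good set.
\end{proof}

\section{Concluding remarks}

The table compares the strength of each theory, as determined in \cite{feferman_1991,cantini_1990,dopico_hayashi}, with that of its maximal version.

\begin{center}
\renewcommand{\arraystretch}{1.35}
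\begin{tabular}{|l|l|l|l|}
\hline
Scheme & Theory & Strength & Strength with maximality\\ \hline
Strong Kleene & KF & $\widehat{\mrm{ID}}_1$ & $\orfn\equiv\mrm{ID}_1$\\ \hline
VB & $\mrm{VF}^-$ & $\mrm{ID}_1$ & $\brfn\equiv\kpr$\\ \hline
VC & VF & $\mrm{ID}_1$ & $\brfn\equiv\kpr$\\ \hline
MC & VFM & $\widehat{\mrm{ID}}_1$ & $\brfn\equiv\kpr$\\ \hline
\end{tabular}
\end{center}

Dopico and Hayashi leave the word `natural' in their question informal, but they exclude schematic extensions in Feferman's sense. $\mrm{VFM}\mx$ has no new predicate and no substitution rule. Its axioms mention neither ordinals nor well-orderings nor models, and they hold throughout a class of fixed points singled out by Kripke himself. We therefore regard it as a positive answer to both parts of the question. Since $\pca1$ is finitely axiomatizable, finitely many instances of $\Max$ already take VFM beyond $\mrm{ID}_1$. The price is that $\Max$ fails in the minimal fixed point, so the theory is not available to someone who holds that all truths are grounded.

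Completeness can also be had externally. Read $\T(x)$ as $\Sent(x)\wedge\neg\T(\neg x)$, that is, as truth in \emph{some} admissible interpretation. The sentences provable in $\mrm{VFM}\mx$ under this reading form a subvaluational theory with both the internal and the external completeness axiom, and with the same arithmetical theorems.

Two questions remain. Our lower bound applies $\Max$ to single sentences in Lemma \ref{lem:loeb}, and to an infinite class only in Lemma \ref{lem:refl}.

\begin{op}
What is the strength of $\mrm{VFM}$, or of $\mrm{VF}$, extended only by the two principles of Lemma \ref{lem:loeb}?
\end{op}

In the other direction, Theorem \ref{thm:rm} shows that the semantic theory is stronger still, while by Theorem \ref{thm:upper} no safe axioms can close the gap.

\begin{op}
Is there a natural $\lt$-theory, sound for the maximal or for the largest intrinsic supervaluational fixed points, which is as strong as $\pca2$?
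\end{op}

\end{document}
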